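# Counting the Vacua of Five-dimensional Gauge Theories with Unitary Matrix Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the critical points of the glueball superpotential that a unitary matrix model assigns to five-dimensional gauge theory on a circle. We allow any Laurent superpotential, any breaking pattern, and any Chern-Simons level $k$ and number of flavours $N_f$ with $N_f+2|k|\le 2N$. For $SU(N)$ we count the vacua in closed form and prove that the count is complete. When the inequality is strict we also control the vacua at every value of the coupling, and show that the $U(N)$ theory generically has no flat direction. A flat direction reported earlier turns out to belong to $U(k)$ at level $N$.

## 1. Overview

Dijkgraaf and Vafa obtained the glueball superpotential of a four-dimensional gauge theory from a planar matrix integral [1], and proposed an extension to compact extra dimensions [2]. For a five-dimensional theory on a circle the matrix is the complexified Wilson line $U$, and half of the supersymmetry is broken by a superpotential ${\rm Tr}\,W(U)$.

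Wijnholt [3] tested the proposal for $U(N)$ at level $k$ with at most one flavour, putting single eigenvalues at $N$ of the $N+1$ critical points of $W$. He found a solution whose matrix model curve contains the Seiberg-Witten curve as a factor. His equations also had unexplained solutions, one with a flat direction. The gauge coupling was matched only in its divergent terms, and the fluxes encoding the level were taken from string theory. We settle these points and then turn to the global problem of finding all the vacua.

We take

$$W(x)=\sum_{j=-m}^{n}g_jx^j,\qquad V(x)=xW'(x)=\sum_j v_jx^j, \tag{1.1}$$

with $n\ge1$, $m\ge0$, $g_n\neq0$, and $g_{-m}\ne0$ if $m\geq 1$. The other parameters are the exponentiated masses $\mu_f$ and the instanton factor $\mathfrak q$, all non-zero. For $SU(N)$ we treat $u=\det U\neq 0$ as a further parameter, which may be scaled to one. For $U(N)$ it is a modulus. A vacuum of $SU(N)$ with $r$ cuts has $r-1$ massless photons. Our results are as follows.

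**(A)** For $N_f+2|k|\le2N$, the critical points of the glueball superpotential are exactly the Seiberg-Witten curves (2.2) that satisfy the residue conditions (2.5). This holds wherever the glueball fields are regular coordinates in the sense of section 3.1. We use (2.5) as the definition of a vacuum everywhere.

**(B)** In the same range and for generic parameters, $SU(N)$ has exactly

$$\mathcal N_r=\sum_{\substack{N_++N_-\le N\\ r_++r_-=r}}\binom{N_f}{N-N_+-N_-}\binom{n}{r_+}\binom{m}{r_-}\,\vartheta(N_+,r_+)\,\vartheta(N_-,r_-)\,\max\Big(0,\frac{N_+}{n}-\frac{N_-}{m}\Big) \tag{1.2}$$

vacua with $r$ cuts, all of them regular. Here $\vartheta(l,r)=\binom{l+r-1}{2r-1}$ for $r\ge1$ and $\vartheta(l,0)=\delta_{l,0}$. For $m=0$ only $N_-=0$ contributes and $N_-/m$ is read as zero. The count does not depend on $k$.

**(C)** Let $N_f+2|k|<2N$. For all masses and every $\mathfrak q\neq 0$, the $SU(N)$ theory has finitely many vacua, at most $\mathcal N_r$ of them with $r\ge1$ cuts, and no vacuum escapes to infinity as the parameters vary. The only possible exceptions are the resonances (4.6). These do not involve $\mathfrak q$ and are absent for polynomial $W$.

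**(D)** Let $N_f+2|k|<2N$ and let the masses be distinct. For every $W$ and all but finitely many $\mathfrak q$, the $U(N)$ theory has finitely many vacua with $r\geq1$.

The Dijkgraaf-Vafa prescription is our physical input, as it was in [3]. Section 2 recalls the curve. In section 3 we derive (A) and identify the extra solutions of [3]. Section 4 proves (B), (C) and (D). The main step there is to exclude vacua that have no classical limit. Such vacua do occur in five dimensions, as an example in section 4.6 shows.

In four dimensions, the link between glueball equations and factorised curves was worked out in [4,5,6], and our section 3 follows the ideas of [6]. The rule that a classical vacuum with unbroken group $\prod U(N_i)$ yields $\prod N_i$ quantum vacua was used in [5]. Ferrari [7] applied it to enumerate four-dimensional vacua, and the numbers $\vartheta(l,r)$ appear in his count. Vacua with flavours were studied through spin chains in [8]. Matrix models for higher-dimensional theories with adjoint matter were solved in [9,10]. We know of no earlier count or completeness proof for the theories considered here.

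## 2. A brief tour of the curve and its vacua

### 2.1. The Seiberg-Witten curve

The curve is standard [11,12,3], and we only need to fix its normalisation. Define the integers

$$\alpha=N-k-\tfrac12N_f,\qquad \beta=N+k-\tfrac12N_f. \tag{2.1}$$

The bound $N_f+2|k|\le 2N$ of [13] says that $\alpha,\beta\ge0$. Fixed points beyond this bound are known [14], but we will not count their vacua. The curve is

$$z+\frac{Q(x)}{z}=P(x),\qquad Q=\mathfrak q\,u\,x^\alpha B(x),\qquad B=\prod_{f=1}^{N_f}(x-\mu_f). \tag{2.2}$$

It has four ends, $\infty_\pm$ over $x=\infty$ and $0_\pm$ over $x=0$. The function $z$ is the quantum version of $\det(x-U)$, so we require $z/x^N\to1$ at $\infty_+$ and $z(0_+)=(-1)^Nu$. For $P=\sum_{j=0}^N p_jx^j$ this means

$$p_N=1+\mathfrak q u\,\delta_{\beta,0},\qquad p_0=(-1)^N\big(u+\mathfrak qB(0)\,\delta_{\alpha,0}\big). \tag{2.3}$$

Two ends collide if $\beta=0$ and $\mathfrak qu=1$, or if $\alpha=0$ and $\mathfrak qB(0)=u$. We discard these values throughout.

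Put $w=2z-P$ and write

$$w^2=P^2-4Q=H^2F,\qquad \sqrt F=w/H, \tag{2.4}$$

where $H$ is monic and $F$ has $2r$ simple roots. For $r\geq1$ the smooth model $\Sigma$ of the curve has genus $r-1$. A tilde will denote the exchange of its two sheets.

### 2.2. Vacua

We call $P$ a vacuum of the $SU(N)$ theory if

$$\big({\rm Res}_{\infty_+}+{\rm Res}_{0_+}\big)\,\frac{V(x)\,x^j\,dx}{\sqrt F}=0,\qquad j=0,\dots,r-2. \tag{2.5}$$

This is what field theory suggests. With $\langle{\rm Tr}\,W\rangle=-({\rm Res}_{\infty_+}+{\rm Res}_{0_+})\,W\,d\log z$ and $\delta\log z=\delta P/w$, it says that $\langle{\rm Tr}\,W\rangle$ is stationary under the variations $\delta P=x^{j+1}H$, which keep the massless monopoles massless.

For $r=0$ there is no condition. In that case $z$ is a monic polynomial dividing $Q$, so there are finitely many such $P$.

For $r\ge1$ the forms $x^jdx/\sqrt F$ span the holomorphic differentials. Hence (2.5) is the Riemann-Roch condition for a function $y$ on $\Sigma$ to exist with the polar parts of $V$ at $\infty_+,0_+$, those of $-V$ at $\infty_-,0_-$, and no other poles. We may take $\tilde y=-y$, and then $y$ is unique. It has the form

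$$y=x^{-m}G(x)\sqrt F,\qquad \deg G=n+m-r. \tag{2.6}$$

Its constant terms define two numbers $c$ and $S$:

$$y=V+c-S+O(1/x)\ \text{ at }\infty_+,\qquad y=V+c+S+O(x)\ \text{ at }0_+. \tag{2.7}$$

We will see that $c$ is the Lagrange multiplier for $\det U=u$. A vacuum of $U(N)$ with $r\geq 1$ is therefore a pair $(u,P)$ obeying (2.5) and $c=0$.

## 3. The matrix model

Integrating out the hypermultiplets as in [3] leaves

$$Z=\int dU\,\exp\Big(-\frac1{g_s}{\rm Tr}\,\big(W(U)+c\log U\big)-{\rm Tr}\,M(U)\Big),\qquad e^{M(x)}=x^{\alpha-N}B(x). \tag{3.1}$$

Up to a constant, $e^M$ is $x^{-k}$ times one hyperbolic sine for each flavour. Our sign for $k$ is that of the curve in [3], so the level enters as $\det U^{k}$. For $U(N)$ one sets $c=0$.

### 3.1. Planar solutions

A planar solution with $r\ge1$ cuts is a function (2.6) with the asymptotics (2.7). At this stage $F$ is any polynomial with $2r$ distinct non-zero roots, and $\infty_+,0_+$ are the ends at which (2.7) holds. Choose disjoint cuts avoiding $0$ and the masses. Dragging a cut across $x=0$ if necessary, we put $\infty_+$ and $0_+$ on the same sheet, which we call the first. Cauchy's formula gives

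$$y(x)=V(x)+c-\int\rho(x')\,\frac{x+x'}{x-x'}, \tag{3.2}$$

where the eigenvalue density $\rho$ is proportional to the jump of $y\,dx/x$. Its integral over the $i$th cut is the glueball field $S_i$, and $S=\sum S_i$.

Call the solution *regular* if neither $G$ nor $B$ vanishes at a branch point. Near a regular solution, $(c,S_1,\dots,S_r)$ are coordinates on the space of $r$-cut solutions. Indeed, this space is cut out by the $r-1$ equations (2.5) on $2r$ branch points, so its dimension is at least $r+1$. If a tangent vector has $\delta c=\delta S_i=0$, then $\delta y\,dx/x$ is holomorphic with vanishing A-periods, so $\delta y=0$. But moving a branch point $b$ gives $\delta y$ a pole proportional to $G(b)\,\delta b$. The tangent vector therefore vanishes, which proves the claim.

### 3.2. The glueball superpotential

The potential felt by a probe eigenvalue is

$$\Phi(x)=W(x)+c\log x-\int\rho(x')K(x,x'),\qquad K(x,x')=\log\frac{(x-x')^2}{xx'}, \tag{3.3}$$

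and $d\Phi=y\,dx/x$. On the cuts we use a symmetric branch of $K$, which amounts to averaging the two boundary values. Since $y$ changes sign across a cut, $\Phi$ is then a constant $\Phi_i$ on the $i$th cut. This constant is the derivative of the planar free energy with respect to $S_i$.

Choose a set $I$ of flavours that acquire expectation values, and integers $N_i$ with $\sum N_i+|I|=N$. We do not assume that the $N_i$ are positive. The prescription of [1,6], consisting of the sphere, Higgs and disc terms, reads

$$W_{\rm eff}=\sum_iN_i\Phi_i+\sum_{f\in I}\Phi(\mu_f)+\int\rho\,\big(M+\log\mathfrak q\big)-c\log u. \tag{3.4}$$

The branches of the logarithms make $W_{\rm eff}$ ambiguous by $2\pi i$ times integer combinations of $c$ and the $S_i$. We look for critical points on all branches.

No cut-off appears in (3.4). To compare with [3], note that

$$\Phi=W+(c\mp S)\log x\pm\int\rho\log x'+o(1),$$

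with the upper signs at $\infty_+$ and the lower signs at $0_+$. Inserting this in the periods that make up the flux superpotential of [3] gives (3.4) with $c=0$, up to normalisation, an additive constant, and a multiple of $S$ that is absorbed in $\mathfrak q$.

### 3.3. Critical points and the exact curve

Let $h$ be the differential on $\Sigma$ with periods $2\pi iN_i$ around the cuts and with only simple poles, of residues

$$-N\ \text{ at }\infty_+,\qquad \beta-N\ \text{ at }\infty_-,\qquad \alpha\ \text{ at }0_-,\qquad 1\ \text{ at one point over each }\mu_f. \tag{3.5}$$

The point over $\mu_f$ is on the first sheet exactly when $f\in I$. The residues sum to zero, so $h$ exists and is unique. Comparing residues gives $h+\tilde h=d\log(x^\alpha B)$.

The function $z=\exp\int h$ is single valued on the first sheet, and we normalise it by $z/x^N\to1$. Its two boundary values on the $j$th cut satisfy

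$$z_{\rm left}\,z_{\rm right}=C_j\,x^\alpha B(x) \tag{3.6}$$

for some constant $C_j$. By Cauchy's formula, $\log z=\int\nu(x')\log(x-x')$. Here $\nu$ consists of a density of total weight $N_i$ on the $i$th cut and a unit point mass at each $\mu_f$ with $f\in I$. Put

$$D=(-1)^Nz(0_+)=\exp\int\nu\log x'.$$

Then (3.6) becomes

$$\exp\int\nu(x')K(x,x')=\frac{C_j}{D}\,e^{M(x)}\qquad\text{on the $j$th cut.} \tag{3.7}$$

Now vary a regular solution, allowing $W$ to vary too. The function $\delta\Phi=\delta W+\delta c\log x-\int\delta\rho\,K$ equals $\delta\Phi_i$ all along the $i$th cut. So the first two terms of (3.4) vary by $\int\nu\,\delta\Phi$. Both $\nu$ and $\delta\rho$ have at worst inverse square root singularities at the branch points, so we may exchange the two integrations. The symmetry of $K$ and (3.7) then give

$$\delta W_{\rm eff}=\int\nu\,\delta W+\delta c\,\log\frac Du+\sum_j\delta S_j\,\log\frac{\mathfrak qD}{C_j}. \tag{3.8}$$

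At fixed $W$, the solution is critical on some branch if and only if

$$D=u,\qquad C_j=\mathfrak qD\quad(j=1,\dots,r). \tag{3.9}$$

For $U(N)$ the first equation is the definition of $u$.

The second set of equations says that $z$ continues through every cut to the same function $Q/z$. So (3.9) holds for some $N_i$ and $I$ precisely when $\Sigma$ carries a meromorphic function $z$, with no poles away from the ends, such that

$$z\tilde z=\mathfrak q\,u\,x^\alpha B,\qquad z/x^N\to1\ \text{ at }\infty_+,\qquad z(0_+)=(-1)^Nu. \tag{3.10}$$

For the converse implication one takes $h=d\log z$, which has integer periods and the residues (3.5). We have not yet used any inequality on $\alpha$ or $\beta$.

Suppose now that $\alpha,\beta\ge0$. Then $\tilde z=O(x^\alpha)$ at $0_+$ and $\tilde z=O(x^{N-\beta})$ at $\infty_+$. Hence $P=z+\tilde z$ is a polynomial obeying (2.3), and (3.10) is the curve (2.2). The odd function $z-\tilde z$ gives the factorisation (2.4), and the existence of $y$ gives (2.5). Conversely, a vacuum with $r\geq 1$ supplies both $y$ and $z$. This proves (A).

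The relation between curve and coupling is thus exactly $Q=\mathfrak q\,(\det U)\,x^\alpha B$. The factor $\det U$ accounts for the factor $p_0$ that was tentatively assigned to a counterterm in [3]. The first term of (3.8) gives $\langle{\rm Tr}\,U^j\rangle=\int\nu\,x^j$, so the gauge theory eigenvalue density is the jump of $d\log z$. This is the identification that leads to the Seiberg-Witten differential $\log x\,d\log z$.

For $N\geq 2$ every smooth curve (2.2) arises from some $W$. For $SU(N)$ take $y=w$ and read off $V$ from its polar part. For $U(N)$ take $y=(\kappa_0+\kappa_1/x)\,w$, where $c=0$ is one linear condition on $(\kappa_0,\kappa_1)$.

### 3.4. The extra branch

In [3] the factorisation is solved for $N_f=0$ with the Ansatz

$$y=g(x^{-1}-a)\,w,\qquad V=g(x^{-1}-a)P+{\rm const}+g\,d\,x^{-1}.$$

For $1\le k\le N-2$ the equation for $y^2$ allows both $d=0$ and $d=-2p_0$, and the second solution has a free parameter. However, at the point over $x=0$ where $z\ne0$ we have $w=p_0$. So $y\simeq gp_0/x$ there, while $V\simeq g(p_0+d)/x$. Condition (2.7) forces $d=0$. The second solution has the wrong sign of $y$ at $0_+$, which an equation for $y^2$ cannot detect. The same sign selects one of the two solutions found for $k=N$.

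The solution $d=-2p_0$ nevertheless has a meaning. For it, (2.7) holds with $c=0$ at the point over $x=0$ where $z$ vanishes, so the matrix model regards that point as $0_+$. The function $z'=x^{k-N}z$ takes the value $(-1)^N\mathfrak q$ there, grows as $x^k$ at $\infty_+$, and obeys $z'\tilde z'=\mathfrak qu\,x^{k-N}$. These are the conditions (3.10) with

$$N'=k,\qquad k'=N,\qquad u'=(-1)^{N+k}\mathfrak q,\qquad \mathfrak q'=(-1)^{N+k}u. \tag{3.11}$$

Rank and level have been exchanged, and so have modulus and coupling.

Now vary $\mathfrak q$ at fixed $P$, $g$ and $a$. This changes $y$ by $O(x^{-k})$ at infinity and by $O(x^{N-k-1})$ at zero. So $W$, $c$ and $\mathfrak q'$ stay fixed while $u'$ moves. This is a true flat direction, but of the glueball superpotential for $U(k)$ at level $N$, for which $\alpha'=k-N<0$.

## 4. Counting the vacua

We consider $SU(N)$ until section 4.6, and write $\mu_I=\prod_{f\in I}\mu_f$.

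### 4.1. Weakly coupled sequences

Take a sequence of vacua whose parameters converge. The limits of $u$, the $\mu_f$ and the extreme coefficients of $V$ are assumed non-zero. We treat two cases together.

*Case i.* $\alpha,\beta\ge0$ and $\mathfrak q\to0$.

*Case ii.* $\alpha,\beta>0$ and some root of $P$ tends to infinity.

In both cases $p_N\to1$, and the roots $e_i$ of $P$ satisfy $\prod e_i/u\to1$. We pass to subsequences freely, so we may assume that all $e_i$ and all ratios $e_i/e_j$ converge in $\mathbf P^1$.

Group the roots into clusters, two roots being in the same cluster if their ratio tends to one. Let cluster $a$ have $N_a$ members, one of which is $e_a$. Let $\Delta_a$ be the disc $|x-e_a|<\eta|e_a|$, with $\eta$ fixed and so small that the discs of twice the radius are disjoint and avoid $0$. Let $\Omega$ be the complement of the $\Delta_a$ in the sphere.

On $\Omega$ we have $|x-e_i|\ge{\rm const}\cdot\max(|x|,|e_i|)$, and therefore

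$$\Big|\frac Q{P^2}\Big|\le{\rm const}\cdot|\mathfrak q|\,\frac{|x|^\alpha\max(1,|x|)^{N_f}}{\prod_i\max(|x|,|e_i|)^2}\le{\rm const}\cdot|\mathfrak q|\,\min\big(|x|^\alpha,|x|^{-\beta}\big). \tag{4.1}$$

In case i the right-hand side tends to zero. In case ii it is small outside a large annulus, and on any fixed annulus the middle expression tends to zero. So in both cases $Q/P^2\to0$ uniformly on $\Omega$.

It follows that $w=P\sqrt{1-4Q/P^2}$ is single valued on $\Omega$. On this branch $z=P(1+o(1))$, so it contains both $\infty_+$ and $0_+$. By Rouché's theorem $w^2$ has $2N_a$ zeros in $\Delta_a$, so $F$ has an even number $2r_a$ of zeros there. As $\eta$ was arbitrary, all the zeros of $w^2$ in $\Delta_a$ equal $e_a(1+o(1))$. Therefore

$$\sqrt F=(1+o(1))\prod_a(x-e_a)^{r_a}\qquad\text{uniformly on }\Omega. \tag{4.2}$$

Call a cluster *closed* if $r_a=0$ and *open* otherwise.

For a closed cluster, $z$ extends holomorphically to $\Delta_a$ and has $N_a$ zeros there. Since $z(P-z)=Q$, the disc contains at least $N_a$ of the masses. Thus the roots in closed clusters converge to masses, and each flavour is used at most once.

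To locate the open clusters, put $Y=x^{-m}G\prod_a(x-e_a)^{r_a}$. This is a Laurent polynomial with exponents between $-m$ and $n$, and $y=Y(1+o(1))$ on $\Omega$. The function $y-V$ is holomorphic outside the discs of the open clusters, including at $0$ and $\infty$. By (2.7), the mean of its values at these two points is $c$. Since $V$ and $Y$ are holomorphic inside the discs,

$$y(x)-V(x)-c=\sum_{a\ {\rm open}}\oint_{\partial\Delta_a}\frac{dx'}{4\pi i\,x'}\,\frac{x+x'}{x-x'}\,\big(y-Y\big)(x'). \tag{4.3}$$

Let $L$ be the maximum of $|Y|$ on these contours.

We use one elementary fact. For a Laurent polynomial with exponents between $-m$ and $n$, the maximum modulus on $\Delta_a$, the maximum modulus on the doubled disc, and the largest modulus of a monomial at $e_a$ agree up to constant factors. This holds because they become three norms on one finite-dimensional space when $x$ is rescaled by $e_a$.

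On the boundary of each doubled open disc we then have $y-Y=o(L)$, and (4.3) gives $y-V-c=o(L)$. By the maximum principle,

$$V+c=Y+o(L)\qquad\text{on every doubled open disc.} \tag{4.4}$$

We claim that $L=O(1+|c|)$. Consider the cluster at which $L$ is attained. By (4.4), the largest monomial of $V+c$ at $e_a$ is of order $L$. On the other hand $V(e_a)+c=o(L)$, because $Y(e_a)=0$. Suppose that $L/(1+|c|)\to\infty$. Then some monomial of $V(e_a)$ diverges, so either $e_a\to\infty$, or $m\geq1$ and $e_a\to0$. In either situation a single monomial dominates $V(e_a)+c$, which is then of order $L$. This contradiction proves the claim.

For every open cluster we conclude that

$$V(e_a)+c=o(1+|c|),\qquad\text{and if }r_a\ge2\text{ also}\qquad e_aV'(e_a)=o(1+|c|). \tag{4.5}$$

### 4.2. No vacua at infinity

Suppose, in either case, that a root tends to infinity. Its cluster is open, so (4.5) forces $c\to\infty$. Then (4.5) leaves two possibilities for a root $e$ in any open cluster:

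$$e\to\infty\ \text{ with }\ v_ne^n\simeq-c,\qquad\text{or}\qquad m\ge1,\ \ e\to0\ \text{ with }\ v_{-m}e^{-m}\simeq-c.$$

The product of the roots stays finite, so some root tends to zero. For $m=0$ this is already a contradiction.

For $m\ge1$, let there be $N_+$ large roots and $N_-$ small ones. The others tend to the masses in some set $I$. Raising $\prod e_i\simeq u$ to the power $nm$ gives

$$(u/\mu_I)^{nm}\simeq(-c/v_n)^{mN_+}\,(-v_{-m}/c)^{nN_-}.$$

As $c\to\infty$, this is possible only if the limiting parameters obey

$$mN_+=nN_->0,\qquad N_++N_-+|I|=N,\qquad \Big(\frac u{\mu_I}\Big)^{nm}=\Big(\frac{v_{-m}}{v_n}\Big)^{mN_+}. \tag{4.6}$$

We call the parameters *resonant* if (4.6) holds for some $N_\pm$ and $I$. We have shown that $P$ stays bounded when the parameters approach a non-resonant point, provided $\alpha,\beta>0$ or $\mathfrak q\to0$.

Some such exception is necessary. For pure $SU(2)$ at level zero with $n=m=1$ and $v_{-1}=uv_1$, the function $y=v_1w/x$ makes every $P$ a vacuum.

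A finite limit of vacua is again a vacuum. Along a subsequence the polynomials $F$ converge to $E^2F_0$, where $F_0$ has simple roots. The conditions (2.5) are integrals over one large and one small circle, so they pass to the limit. Applied to the numerators $x^jE(x)$, they become the conditions (2.5) for $F_0$.

### 4.3. Classical vacua

Fix $W$ and distinct masses. A classical vacuum consists of a number $c$, a set $I$, and $r\ge1$ distinct roots $a_i$ of $V+c$ with multiplicities $N_i\ge1$, such that $\sum N_i+|I|=N$ and

$$\varphi(c)\equiv\mu_I\prod_ia_i(c)^{N_i}=u. \tag{4.7}$$

Its characteristic polynomial is $P_0=\prod_i(x-a_i)^{N_i}\prod_{f\in I}(x-\mu_f)$.

Call $c$ *bad* if $x^m(V+c)$ has a multiple root or vanishes at a mass. There are finitely many bad values. We impose three conditions, which exclude only finitely many $u$:

1. The parameters are not resonant.
2. The number $u$ is not a product of $N$ factors drawn, with repetition, from the masses and the roots belonging to bad values of $c$.
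3. The number $u$ is not a critical value of any of the algebraic functions $\varphi$. The value of a constant $\varphi$ counts as critical.

Now let $\mathfrak q\to0$. By section 4.2 any sequence of vacua is bounded, and so its roots also stay away from zero. By condition 2 not all clusters are closed. Then (4.5) shows that $c$ is bounded, and that the open clusters tend to roots of $V+c$ for the limiting $c$. This value is not bad, again by condition 2. So these roots are simple, and (4.5) gives $r_a=1$.

Hence every sequence of vacua with $\mathfrak q\to0$ has a subsequence converging to a classical vacuum, with one short cut near each $a_i$ and no others. These vacua are eventually regular, because $Y\to V+c$ has simple zeros and the $a_i$ differ from the masses.

To count the classical vacua with weight $N_1\cdots N_r$, form

$$\Pi_r(c)=\prod\big(u-\varphi(c)\big)^{N_1\cdots N_r}. \tag{4.8}$$

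The product runs over all $I$ and all ways of placing $N-|I|$ eigenvalues on the $n+m$ roots of $x^m(V+c)$ with exactly $r$ roots occupied. It is a symmetric polynomial in these roots, and hence a polynomial in $c$. By conditions 2 and 3, each classical vacuum is a simple zero of one factor $u-\varphi$. So the weighted count is $\deg\Pi_r$.

For large $c$, there are $n$ roots of size $|c|^{1/n}$ and $m$ roots of size $|c|^{-1/m}$. If these two groups carry $N_+$ and $N_-$ eigenvalues, then $u-\varphi$ grows with exponent $\max(0,N_+/n-N_-/m)$. When the two ratios are equal, condition 1 prevents a cancellation. Finally, the sum of $N_1\cdots N_r$ over positive integers with total $l$ is the coefficient of $t^l$ in $t^r/(1-t)^{2r}$, which is $\vartheta(l,r)$. Therefore

$$\deg\Pi_r=\mathcal N_r. \tag{4.9}$$

### 4.4. Lifting a classical vacuum

We now show that exactly $N_1\cdots N_r$ vacua converge to a given classical vacuum. Surround each $a_i$ by a small fixed disc $\Delta_i$. Up to a constant factor we have

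$$F=\prod_i\big((x-b_i)^2-4s_i\big),$$

with $(b,s)$ near $(a,0)$. By section 4.1, $z$ winds $N_i$ times around $\partial\Delta_i$, and its zeros on the first sheet are the $\mu_f$ with $f\in I$. So the vacua in question are the solutions $(b,s)$ of (2.5) and (3.9) for these $N_i$ and $I$.

First we check that the equations are holomorphic at $s=0$. Write

$$h=\tfrac12\,d\log(x^\alpha B)+T(x)\,\frac{dx}{\sqrt F},$$

where $T$ is rational, with at most simple poles at $0$ and the masses, and $T=O(x^{r-1})$ at infinity. The residues (3.5) fix the polar parts and the leading coefficient of $T$. The other $r-1$ coefficients solve linear equations that prescribe the periods around $\partial\Delta_1,\dots,\partial\Delta_{r-1}$. At $s=0$ the matrix of this system is a Vandermonde matrix with rescaled rows, so it is invertible.

Thus $z$ outside the discs, and in particular $D$, depends holomorphically on $(b,s)$. At $s=0$ we get $z=\prod_i(x-b_i)^{N_i}\prod_{f\in I}(x-\mu_f)$.

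To find $C_i$, put $x=b_i+t+s_i/t$. The part of $\Sigma$ over $\Delta_i$ is an annulus in $t$, and the sheets are exchanged by $t\to s_i/t$. On this annulus $z=t^{N_i}e^{\gamma(t)}$ with $\gamma$ holomorphic, so

$$C_i\,x^\alpha B=s_i^{N_i}\,e^{\gamma(t)+\gamma(s_i/t)}.$$

The two terms in the exponent have the same constant Laurent coefficient. Hence

$$C_i=s_i^{N_i}\,\exp\oint_{\partial\Delta_i}\frac{dt}{2\pi i\,t}\,\log\frac{z^2}{t^{2N_i}x^\alpha B}. \tag{4.10}$$

The exponential is holomorphic and non-zero near $(a,0)$.

The conditions (2.5) are also integrals over the $\partial\Delta_i$. At $s=0$ they read

$$\sum_i \frac{V(b_i)\,b_i^j}{\prod_{l\ne i}(b_i-b_l)}=0,\qquad j=0,\dots,r-2.$$

These are $r-1$ independent linear conditions on the $V(b_i)$, stating that they are all equal. Linearise them, together with $D=u$, in $b$. The result is that the $V'(a_i)\,\delta b_i$ are all equal and $\sum N_i\,\delta b_i/a_i=0$. By condition 3,

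$$\frac{\varphi'}{\varphi}=-\sum_i\frac{N_i}{a_iV'(a_i)}\ne0,$$

so the only solution is $\delta b=0$. The implicit function theorem now determines $b$ as a function of $s$.

By (4.10) there are local coordinates $\sigma_i$, each equal to $s_i$ times a non-vanishing function, with $C_i/D=\sigma_i^{N_i}$. The remaining equations are

$$\sigma_i^{N_i}=\mathfrak q. \tag{4.11}$$

They have exactly $N_1\cdots N_r$ solutions. Each has all $s_i\ne0$, and so defines a vacuum. Different solutions have different branch points, and so different $P$. Together with (4.9), this shows that for all sufficiently small $\mathfrak q\ne0$ there are exactly $\mathcal N_r$ vacua with $r$ cuts.

### 4.5. Arbitrary coupling

Equations (2.4) and (2.5) are algebraic in the parameters and in the coefficients of $P$, $H$ and $F$. By Chevalley's theorem, the set of parameters with exactly $\mathcal N_r$ vacua with $r$ cuts, all regular, is constructible. It contains the points just considered: any $W$, any distinct masses, all but finitely many $u$, and all sufficiently small $\mathfrak q$. These points lie in no hypersurface, so the set contains a non-empty Zariski open set. This proves (B).

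Now let $\alpha,\beta>0$ and fix any non-resonant parameters. The vacua form a constructible set, which is bounded by section 4.2. A bounded constructible subset of a complex affine space is finite.

For $r\ge1$, regard (2.4) and (2.5) as $2N+r-1$ equations for the $(N-1)+(N-r)+2r$ free coefficients of $P$, $H$ and $F$. The two numbers agree. Nearby solutions still have $F$ with simple roots, so they are vacua, and by finiteness each vacuum is an isolated solution. An isolated solution of a square holomorphic system survives small changes of the parameters. Moving to nearby generic parameters shows that there were at most $\mathcal N_r$ vacua with $r$ cuts. With section 4.2, this proves (C).

### 4.6. The $U(N)$ theory

Let $\alpha,\beta>0$, and fix $W$ and distinct masses. Consider the constructible set of pairs $(u,\mathfrak q)$ for which some vacuum with $r\ge1$ has $c=0$. For all but finitely many $u$, no classical vacuum has $c=0$. By section 4.3 the same then holds for the vacua at small $\mathfrak q$. So this set has dimension at most one, and for all but finitely many $\mathfrak q$ it contains finitely many values of $u$.

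At each such $u$ the vacua with $c=0$ are bounded. This is true even at a resonance, since the first step of section 4.2 showed that escaping requires $c\to\infty$. They are therefore finite in number, which proves (D).

We have not counted all the $U(N)$ vacua. The difficulty is that $u$ can tend to zero together with $\mathfrak q$, so that the semi-classical rule can miss some of them. To see this we need a formula for $c$. Since $y/\sqrt F$ is a Laurent polynomial, (2.7) implies

$$\oint\frac{(V+c-S)\,x^{r-1}dx}{\sqrt F}=0=\oint\frac{(V+c+S)\,dx}{x\sqrt F}, \tag{4.12}$$

where the contour surrounds all the cuts but not $x=0$.

Take $U(1)$ at level one, so that $w^2=(x-u-\mathfrak q)^2-4\mathfrak qu$, and let $V=x-x^{-2}$. Then (4.12) gives

$$c=-u+\frac{u(u+2\mathfrak q)}{(u-\mathfrak q)^4}.$$

There are four vacua at small $\mathfrak q$. Three tend to the critical points of $W$. The fourth has $u\simeq-2\mathfrak q$ and no classical limit.

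### 4.7. Examples

For a polynomial superpotential, (1.2) sums to

$$\mathcal N_r=\binom{n-1}{r-1}\times\Big(\text{coefficient of }t^{N-r}\text{ in }\frac{(1+t)^{N_f+1}}{(1-t)^{2r+1}}\Big). \tag{4.13}$$

For any $W$, the number of massive vacua is

$$\mathcal N_1=\sum_{l<N}\binom{N_f}{l}(N-l)^2. \tag{4.14}$$

For $SU(2)$ this is $N_f+4$, the known number of singular points on the Coulomb branch of the $E_{N_f+1}$ theory on a circle [15]. We end with two direct checks at finite coupling.

*Pure $SU(N)$ with one cut.* Uniformise $\Sigma$ by $x=(t+t_1)(t+t_2)/t$, with $\infty_+$ at $t=\infty$ and $0_+$ at $t=-t_1$. Then $z=t^k(t+t_2)^{N-k}$, and (3.10) gives

$$u=t_1^k(t_1-t_2)^{N-k},\qquad \mathfrak qu=t_1^kt_2^N.$$

The ratio $\xi=t_2/t_1$ therefore obeys

$$\xi^{N^2}=\mathfrak q^Nu^{-k}(1-\xi)^{N^2-k^2}.$$

For $0<|k|<N$ coprime to $N$, each root determines $t_1$ uniquely. Generically this gives $N^2$ vacua, in agreement with (4.14).

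*$SU(3)$ with two cuts.* Take $V=x^2+\kappa x$ and $\beta\ge2$, and put $H=x-e$. Condition (2.5) reads $p_2+e=\kappa$. The node at $e$ requires $(P-2\sqrt Q)/x$ to have a double zero there, for one choice of the square root. Eliminating $p_1$ and $p_2$ leaves

$$(e^3+\kappa e^2+u)^2B(e)=\mathfrak q\,u\,e^\alpha\big((\alpha-2)B(e)+eB'(e)\big)^2.$$

This equation has degree $N_f+6$, which is the value of $\mathcal N_2$ given by (4.13).
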